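\documentclass[12pt,fleqn]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{On a theorem of van Doorn and Szwarc\\ concerning random walk polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Van Doorn and Szwarc proved, under regularity conditions, that two ways of
comparing the ends of the support of a random walk measure, one by moments and
one by Christoffel functions, lead to the same limit. We give a short elementary
proof. It compares a lazy birth-death process with a killed version of itself,
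and uses no asymptotic formula for Christoffel functions. Equality of the two
limits turns out to need only a doubling condition at the largest point of the
support. An inequality between two exponents, which is part of the original
statement, is shown by an example to require a proviso; we prove it under a
proviso that is necessary and sufficient.

\section{Introduction}

Let $\X$ be a birth-death process in discrete time on $\N:=\{0,1,\dots\}$. Its
transition matrix $P$ is tridiagonal, with
\[
P_{j,j+1}=p_j>0,\quad P_{jj}=r_j\ge0,\quad P_{j+1,j}=q_{j+1}>0,\qquad j\in\N,
\]
where $p_j+q_j+r_j=1$ and $q_0:=0$. We call $\X$ {\em periodic\/} if all $r_j$
vanish, and {\em aperiodic\/} otherwise. The {\em random walk polynomials\/} of
$\X$ are given by $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}\label{rec}
xQ_j(x)=q_jQ_{j-1}(x)+r_jQ_j(x)+p_jQ_{j+1}(x),\qquad j\in\N;
\end{equation}
in particular $Q_j(1)=1$. Define $\pi_j$ by $\pi_0=1$ and
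$p_j\pi_j=q_{j+1}\pi_{j+1}$. According to Karlin and McGregor \cite{KM59} there
is a unique probability measure $\psi$ on $[-1,1]$ such that
\begin{equation}\label{KM}
(P^n)_{ij}=\pi_j\int x^nQ_i(x)Q_j(x)\,\psi(dx),\qquad i,j,n\in\N,
\end{equation}
and its support is infinite. With $\eta:=\max\supp(\psi)$ and
\[
C_n(\psi):=\frac{\int_{[-1,0)}(-x)^n\,\psi(dx)}{\int_{(0,1]}x^n\,\psi(dx)},
\qquad
\rho_n(x):=\Big(\sum_{j<n}\pi_jQ_j^2(x)\Big)^{-1},
\]
so that $\rho_n$ is the $n$th {\em Christoffel function\/} of $\psi$, our subject
is the identity
\begin{equation}\label{id}
\lim_{n\to\infty}C_n(\psi)=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)}.
\end{equation}

Both sides have a probabilistic meaning. The left side is zero precisely when
$\X$ has the strong ratio limit property \cite{DS95b}, and the right side is zero
precisely when the normalized version of $\X$ is asymptotically aperiodic
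\cite{DS19}. Van Doorn and Szwarc conjectured that \eqref{id} holds whenever the
first limit exists, and their main result \cite[Theorem~8]{DS19} establishes
\eqref{id} in three cases. In the principal case $\psi$ has a density of power
type near $\pm\eta$, and they evaluate the two limits separately. For the second
limit they first obtain global information on $\psi$ from theorems of Blumenthal
and of M\'at\'e and Nevai \cite{MN83}, and then apply the asymptotic formula for
Christoffel functions of Danka and Totik \cite{DT18}.

We will compare the two sides of \eqref{id} with each other instead. Beyond
\eqref{KM} and the location of the zeros of orthogonal polynomials, the proof
uses no outside result. Its decisive step is the inequality
\[
\|u\|_2^2-\|v\|_2^2\le2\|u\|_\infty\big(\|u\|_1-\|v\|_1\big),\qquad 0\le v\le u,
\]
where $u$ is the density at time $n$ of a lazy version of $\X$, and $v$ that of
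the same process killed with probability $r_j$ in state $j$. We obtain all limit
statements of \cite[Theorem~8]{DS19}, and in the principal case under fewer
hypotheses. That theorem also asserts that the exponents $\alpha$ and $\beta$ of
the density at $\eta$ and $-\eta$ satisfy $0<\alpha\le\beta$. The argument given
for $\alpha\le\beta$ takes the existence of a certain limit for granted. We prove
$\alpha>0$ in general and $\alpha\le\beta$ whenever that limit exists, and we
show that $\alpha>\beta$ can occur under the hypotheses of \cite{DS19}.

After some preliminaries in Section~\ref{pre}, the right side of \eqref{id} is
treated in Section~\ref{rho} and the left side in Section~\ref{C}. The two lemmas
in these sections are known, and are proved here in full; the new ingredient is
Proposition~\ref{key}. The theorem is stated and deduced in Section~\ref{res}.
Section~\ref{conc}, on which the proof does not depend, contains an extension and
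the example with $\alpha>\beta$.

\section{Preliminaries}\label{pre}

\subsection{Polynomials and normalization}

By \eqref{KM} the odd moments of $\psi$ are nonnegative. Hence
$\supp(\psi)\subset[-\eta,\eta]$ and $\eta>0$. The $Q_j$ are orthogonal with
respect to $\psi$, so their zeros lie to the left of $\eta$, and $Q_j(x)>0$ for
$x\ge\eta$. For any sequence $u$ we have, by telescoping,
\begin{equation}\label{tel}
p_j\pi_j(u_{j+1}-u_j)=\sum_{k\le j}\pi_k\,(Pu-u)_k .
\end{equation}
The sequence $u_j=Q_j(\eta)$ satisfies $Pu=\eta u\le u$, so
\begin{equation}\label{mon}
0<Q_{j+1}(\eta)\le Q_j(\eta),\qquad j\in\N.
\end{equation}

As in \cite{DS95a,DS19}, the {\em normalized\/} version of $\X$ is the
birth-death process with transition probabilities
\begin{equation}\label{norm}
\tilde P_{ij}:=\frac{Q_j(\eta)}{\eta\,Q_i(\eta)}\,P_{ij}.
\end{equation}
Substitution gives $\tilde Q_j(x)=Q_j(\eta x)/Q_j(\eta)$ and
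$\tilde\pi_j=\pi_jQ_j^2(\eta)$, and shows that $\tilde\psi$ is the image of
$\psi$ under $x\mapsto x/\eta$. Thus $\tilde\eta=1$, $C_n(\tilde\psi)=C_n(\psi)$
and $\tilde\rho_n(x)=\rho_n(\eta x)$. Since neither side of \eqref{id} is
affected, {\em we assume $\eta=1$ until the end of Section~\ref{C}}. We often
write $C_n$ for $C_n(\psi)$.

\subsection{Moments}

Put $x_+:=\max(x,0)$ and, for $n\ge1$,
\[
m_n:=\int x_+^n\,d\psi,\qquad
a_n:=\int\Big(\frac{1+x}2\Big)^nd\psi,\qquad
b_n:=\int\Big(\frac{1-x}2\Big)^nd\psi,
\]
so that $\int(-x)_+^n\,d\psi=C_nm_n$. As $1\in\supp(\psi)$, both $m_n^{1/n}$ and
$a_n^{1/n}$ tend to $1$.

Each of these four integrands has the form $\chi^n$, with
$\chi:[-1,1]\to[0,1]$ continuous and equal to $1$ at a single point $x_0=\pm1$.
If $c_n\ge\int\chi^nd\psi$ and $c_n^{1/n}\to1$, then every polynomial $F$
satisfies
\begin{equation}\label{loc}
\int\chi^nF\,d\psi=F(x_0)\int\chi^nd\psi+o(c_n),\qquad n\to\infty.
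\end{equation}
Indeed, $F-F(x_0)$ is small near $x_0$, while $\chi^n$ is exponentially small
elsewhere.

\section{Asymptotic results for $\rho_n(-1)/\rho_n(1)$}\label{rho}

Let $h_j:=(-1)^jQ_j(-1)$. By \eqref{rec} we have $(Ph-h)_j=2r_jh_j$, so
\eqref{tel} yields the identity
\begin{equation}\label{h}
p_j\pi_j(h_{j+1}-h_j)=2\sum_{k\le j}r_k\pi_kh_k
\end{equation}
of \cite[p.~76]{KM59}. By induction $1=h_0\le h_1\le\cdots$, and we denote the
limit by $h_\infty\in[1,\infty]$. The first statement below is
\cite[Proposition~1]{DS19}.

\begin{lemma}\label{avg}
As $n\to\infty$ we have
\[
\frac{\rho_n(-1)}{\rho_n(1)}\to\frac1{h_\infty^2}
\qquad\text{and}\qquad
t_n:=\frac{\sum_{j<n}\pi_jh_j}{\sum_{j<n}\pi_j}\to h_\infty .
\]
\end{lemma}
\begin{proof}
If $\X$ is periodic then $h_j=1$ for all $j$, and there is nothing to prove. If
$r_l>0$, then \eqref{h} gives
$\pi_{j+1}h_{j+1}\ge p_j\pi_jh_{j+1}\ge2r_l\pi_l$ for $j\ge l$, so that
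$\sum\pi_jh_j$ and $\sum\pi_jh_j^2$ diverge. This suffices, because
$\rho_n(-1)/\rho_n(1)$ is the average of the numbers $h_j^{-2}$, $j<n$, with
weights $\pi_jh_j^2$, and $1/t_n$ is the average of the $h_j^{-1}$ with weights
$\pi_jh_j$.
\end{proof}

\section{Asymptotic results for $C_n(\psi)$}\label{C}

We now compare $C_n$ with $h_\infty^{-2}$. The upper bound, and the idea of
deriving it from $(P^n)_{ij}\ge0$, come from \cite[Lemma~2]{DS19}, which sharpens
\cite[Theorem~3.2]{DS95b}.

\begin{lemma}\label{up}
We have $\limsup_{n\to\infty}C_n\le h_\infty^{-2}$.
\end{lemma}
\begin{proof}
Fix $j$, and for each $n$ choose $i\in\{j,j+1\}$ so that $n+i+j$ is odd. By
\eqref{KM}, and \eqref{loc} with $c_n=(1+C_n)m_n$,
\[
0\le\frac1{m_n}\int x^nQ_iQ_j\,d\psi=1-h_ih_jC_n+o(1+C_n).
\]
As $h_i\ge h_j$, this gives $\limsup C_n\le h_j^{-2}$. Now let $j\to\infty$.
\end{proof}

For the lower bound we use the matrices
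\[
A:=\tfrac12(I+P),\qquad B:=A-\mathrm{diag}(r_0,r_1,\dots),
\]
which describe a lazy version of $\X$ without and with killing. (Quotients of
heat kernels with and without killing were studied by Fraas,
Krej\v{c}i\v{r}\'{\i}k and Pinchover \cite{FKP10}, who showed that they tend to
zero for a symmetric critical operator. Our concern is the case of a positive
limit.) Both matrices are symmetric with respect to
$\ip uv:=\sum_j\pi_ju_jv_j$, and, with $\one:=(1,1,\dots)$,
\begin{equation}\label{AB}
0\le B_{ij}\le A_{ij},\qquad A\one=\one,\qquad Bh=h.
\end{equation}
Since $B_{ij}=\frac12(-1)^{i+j}(I-P)_{ij}$, formula \eqref{KM} gives
\begin{equation}\label{rep}
\begin{split}
(A^n)_{ij}&=\pi_j\int\Big(\frac{1+x}2\Big)^nQ_iQ_j\,d\psi,\\
(B^n)_{ij}&=(-1)^{i+j}\pi_j\int\Big(\frac{1-x}2\Big)^nQ_iQ_j\,d\psi .
\end{split}
\end{equation}
In particular $b_n=(B^n)_{00}\le(A^n)_{00}=a_n$. Finally, $A$ has the familiar
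property of mapping nonincreasing sequences to nonincreasing sequences: if all
$d_j:=f_j-f_{j+1}$ are nonnegative (and $d_{-1}:=0$), then
\begin{equation}\label{stoch}
2\big((Af)_j-(Af)_{j+1}\big)
=q_jd_{j-1}+(2-p_j-q_{j+1})d_j+p_{j+1}d_{j+1}\ge0 .
\end{equation}

\begin{proposition}\label{key}
Let $K<\infty$. If $n\to\infty$ through values for which $a_n\le Ka_{2n}$, then
$C_n\to h_\infty^{-2}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{up} we may assume $h_\infty<\infty$, and need only show that
$c:=\liminf C_n$, taken along the given values, satisfies $ch_\infty^2\ge1$.

Fix $k\ge1$ and let $f$ be the multiple of the indicator of $\{0,\dots,k-1\}$ for
which $\ip f\one=1$; then $\ip fh=t_k$. The sequences $u:=A^nf$ and $v:=B^nf$ have
finite support, and by \eqref{AB} and \eqref{stoch},
\[
0\le v_j\le u_j\le u_0,\qquad \ip u\one=1,\qquad
\ip v\one\ge\frac{\ip vh}{h_\infty}=\frac{t_k}{h_\infty}.
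\]
Therefore
\begin{equation}\label{heart}
\ip uu-\ip vv=\ip{u+v}{u-v}\le2u_0\Big(1-\frac{t_k}{h_\infty}\Big).
\end{equation}
By \eqref{rep} and \eqref{loc} we have $(A^n)_{ij}=\pi_ja_n+o(a_n)$ and
$(B^n)_{ij}=\pi_jh_ih_jb_n+o(a_n)$ for fixed $i$ and $j$, so that
\[
\begin{array}{l}
u_0=a_n+o(a_n),\\[2pt]
\ip uu=\ip f{A^{2n}f}=a_{2n}+o(a_{2n}),\\[2pt]
\ip vv=\ip f{B^{2n}f}=t_k^2\,b_{2n}+o(a_{2n}).
\end{array}
\]
Dividing \eqref{heart} by $a_{2n}$ we get
\begin{equation}\label{almost}
1-t_k^2\,\frac{b_{2n}}{a_{2n}}\le2K\Big(1-\frac{t_k}{h_\infty}\Big)+o(1).
\end{equation}

To pass from $b_{2n}/a_{2n}$ to $C_n$, let $x\in[-1,1]$ and $y:=(1+x)/2$. Since
$y^2=x+(1-y)^2$ and $\binom n2(1-y)^2y^{n-2}\le1$, we have for $n\ge2$
\[
0\le y^{2n}-x_+^n\le n(1-y)^2y^{2n-2}\le\frac{2y^n}{n-1}.
\]
Integrating this, and the same inequalities with $-x$ in place of $x$, we find
$m_n\le a_{2n}$ and $b_{2n}\le C_nm_n+2b_n/(n-1)$. As $b_n\le a_n\le Ka_{2n}$, it
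follows that $b_{2n}/a_{2n}\le C_n+2K/(n-1)$. So \eqref{almost} implies
\[
1-ct_k^2\le2K\Big(1-\frac{t_k}{h_\infty}\Big).
\]
Now let $k\to\infty$. Then $t_k\to h_\infty$ by Lemma~\ref{avg}, and hence
$ch_\infty^2\ge1$.
\end{proof}

\section{Results}\label{res}

From now on $\eta$ is arbitrary. Proposition~\ref{key} leads directly to a
criterion for \eqref{id} that involves $\psi$ near $\eta$ only.

\begin{theorem}\label{doub}
Both limits in \eqref{id} exist and are equal if
\begin{equation}\label{D}
\limsup_{\eps\downarrow0}
\frac{\psi([\eta-2\eps,\eta])}{\psi([\eta-\eps,\eta])}<\infty .
\end{equation}
\end{theorem}
\begin{proof}
Normalize. The ratio in \eqref{D} is bounded by some $K$ for all $\eps>0$. With
$y=(1+x)/2$ we thus have $\psi\{y\ge s^2\}\le K\psi\{y\ge s\}$ for $0<s<1$,
because $1-s^2\le2(1-s)$. Hence, for all $n\ge1$,
\[
a_n=\int_0^1\psi\{y\ge t^{1/n}\}\,dt
\le K\int_0^1\psi\{y\ge t^{1/(2n)}\}\,dt=Ka_{2n},
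\]
and Proposition~\ref{key} and Lemma~\ref{avg} apply.
\end{proof}

The theorem of van Doorn and Szwarc involves the sums
\[
S_1:=\sum_{j=0}^\infty\frac1{p_j\pi_j}\sum_{k=0}^jr_k\pi_k,\qquad
S_2:=\sum_{j=0}^\infty\frac1{p_j\pi_jQ_j(\eta)Q_{j+1}(\eta)}
\]
and the distribution function $\Psi$ of $\psi$. When $\Psi$ is differentiable at
all points of $(-\eta,\eta)$ sufficiently close to $\pm\eta$, we set
\[
\begin{array}{l}
\alpha:=\sup\{a:\ (\eta-x)^{-a}\Psi'(x)\to0\text{ as }x\uparrow\eta\},\\[2pt]
\beta:=\sup\{b:\ (\eta+x)^{-b}\Psi'(x)\to0\text{ as }x\downarrow-\eta\},
\end{array}
\]
and, if these are finite, $w(x):=(\eta-x)^{-\alpha}(\eta+x)^{-\beta}\Psi'(x)$.

\begin{theorem}\label{main}
Both limits in \eqref{id} exist and are equal in each of the following cases.

\smallskip\noindent
$(i)$ $\X$ is periodic. The common value is then $1$.

\smallskip\noindent
$(ii)$ $\X$ is aperiodic, and $S_1=\infty$ or $S_2=\infty$. The common value is
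then $0$.

\smallskip\noindent
$(iii)$ $S_2<\infty$, the exponents $\alpha$ and $\beta$ are defined and finite,
the limits $w(-\eta+)$ and $w(\eta-)$ exist and are finite, and $w(\eta-)>0$.
Then $\alpha>0$ and
\begin{equation}\label{val}
\lim_{n\to\infty}C_n(\psi)=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)}=
\begin{cases}
0&\text{if }\alpha<\beta,\\[2pt]
\dfrac{w(-\eta+)}{w(\eta-)}&\text{if }\alpha=\beta.
\end{cases}
\end{equation}
Moreover, $\alpha\le\beta$ if and only if
$\lambda:=\lim_{x\uparrow\eta}\Psi'(-x)/\Psi'(x)$ exists in $[0,\infty]$, which
is always so when $w(-\eta+)>0$.
\end{theorem}
\begin{proof}
$(i)$ Here $Q_j(-x)=(-1)^jQ_j(x)$, and $\psi$ is symmetric because its odd moments
vanish. So both ratios equal $1$ for all $n\ge1$.

$(ii)$ Let $h$ refer to the normalized process. From \eqref{h}, \eqref{norm} and
$h_k\ge1$,
\[
h_{j+1}-h_j\ge\frac2{p_j\pi_jQ_j(\eta)Q_{j+1}(\eta)}
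\sum_{k\le j}r_k\pi_kQ_k^2(\eta).
\]
By \eqref{mon} the right side is at least the $j$th term of $S_1$. By aperiodicity
it is also, for large $j$, at least a fixed positive multiple of the $j$th term
of $S_2$. So $h_\infty=\infty$, and Lemmas \ref{avg} and \ref{up} give the result.

$(iii)$ Normalization preserves $\alpha$ and $\beta$, replaces $w(x)$ by
$\eta^{\alpha+\beta+1}w(\eta x)$, and multiplies $S_2$ by $\eta$. So let $\eta=1$.
The condition $S_2<\infty$ now expresses transience. Explicitly, the sequence
$g_j:=\sum_{k\ge j}(p_k\pi_k)^{-1}$ satisfies $g-Pg=(1,0,0,\dots)$, whence
\[
\int(1+x+\dots+x^{n-1})\,d\psi=\sum_{k<n}(P^k)_{00}=g_0-(P^ng)_0\le g_0 .
\]
By Fatou's lemma $\psi(\{1\})=0$ and $\int_{(0,1)}(1-x)^{-1}d\psi<\infty$. Also
$\psi(\{-1\})=0$, since the odd moments are nonnegative and tend to
$\psi(\{1\})-\psi(\{-1\})$. Near $\pm1$ the derivative $\Psi'$ is locally bounded
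in $(-1,1)$, so by the mean value theorem it is the density of $\psi$ there.

As $x\uparrow1$ we have $\Psi'(x)\sim2^\beta w(1-)(1-x)^\alpha$. The convergence
of the last integral therefore forces $\alpha>0$. Moreover $\psi([1-\eps,1])$ is
asymptotic to a positive multiple of $\eps^{\alpha+1}$, so Theorem~\ref{doub}
gives \eqref{id}.

If $\lambda$ exists then $C_n\to\lambda$, because for every $\eps>0$ the interval
$[-1+\eps,1-\eps]$ contributes only $o(m_n)$ to the numerator and the denominator
of $C_n$. Now
\[
\frac{\Psi'(-x)}{\Psi'(x)}=\Big(\frac{1-x}{1+x}\Big)^{\beta-\alpha}\,
\frac{w(-x)}{w(x)} .
\]
So $\lambda$ exists, with the value in \eqref{val}, if $\alpha\le\beta$, and it
exists for any $\alpha$ and $\beta$ if $w(-1+)>0$. Conversely, if $\lambda$ exists
then $\lambda\le1$ by Lemma~\ref{up}. Thus $\Psi'(-x)=O((1-x)^\alpha)$ as
$x\uparrow1$, and $\beta\ge\alpha$.
\end{proof}

Cases $(i)$ and $(ii)$ are exactly those of \cite[Theorem~8]{DS19}; the
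divergence of $h$ in case $(ii)$ is due to van Doorn \cite{D18}. In case $(iii)$
it is assumed in \cite{DS19}, in addition, that
\begin{equation}\label{extra}
\begin{array}{l}
\X\text{ is aperiodic},\qquad S_1<\infty,\qquad
\sum_{j\ge1}|p_jq_{j+1}-p_{j-1}q_j|<\infty,\\[2pt]
\text{and the limits }\Psi'(-\eta+)\text{ and }\Psi'(\eta-)\text{ exist}.
\end{array}
\end{equation}
Of these assumptions we have used only the differentiability of $\Psi$ near
$\pm\eta$, which the last one presupposes.

\section{Concluding remarks}\label{conc}

\subsection{The conjecture}

Suppose merely that
$\limsup_{\eps\downarrow0}\eps^{-\gamma}\psi([\eta-\eps,\eta])>0$ for some
$\gamma>0$, and normalize. Since $\psi([1-1/n,1])\le2a_n$, the nonincreasing
sequence $a_n$ does not decay faster than every power of $n$, so $a_{2n}/a_n$ does
not tend to zero. Proposition~\ref{key} thus applies along a subsequence, and
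with Lemmas \ref{avg} and \ref{up} we get
\[
\limsup_{n\to\infty}C_n(\psi)=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)}.
\]
So the conjecture of van Doorn and Szwarc holds unless $\psi([\eta-\eps,\eta])$
vanishes faster than every power of $\eps$. We make no claim about that case.

\subsection{An example with $\alpha>\beta$}

In the proof of \cite[Theorem~5]{DS19} the case $\alpha>\beta$ is excluded on the
ground that it would give $\lambda=\infty$. If $w(-\eta+)=0$, however, only the
upper limit of $\Psi'(-x)/\Psi'(x)$ need be infinite, and narrow peaks of $\Psi'$
can lower $\beta$ while carrying little mass. We show that this does happen.

\begin{proposition}
There is a process that satisfies \eqref{extra} and the hypotheses of
Theorem~\ref{main}$(iii)$, and has $\alpha=\frac12$ and $\beta=0$.
\end{proposition}

The construction uses a sparse perturbation and Pr\"ufer variables, in the manner
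of \cite{P78,KLS98}, followed by the reversed normalization of
\cite[Example~4.1]{D18}. We need the following known result (see
\cite{MN83,DN86}). If $p_jq_{j+1}\to\frac14$ and $r_j\to0$, both sequences having
bounded variation, then $\Psi$ has a positive continuous derivative on $(-1,1)$,
and the orthonormal polynomials $\hat Q_j:=\sqrt{\pi_j}\,Q_j$ satisfy
\begin{equation}\label{turan}
\lim_{j\to\infty}\big(\hat Q_j^2(x)-\hat Q_{j-1}(x)\hat Q_{j+1}(x)\big)
=\frac{2\sqrt{1-x^2}}{\pi\Psi'(x)},\qquad -1<x<1 .
\end{equation}

\begin{proof}
Take integers $N_1=2$ and $N_k\ge4^kN_{k-1}^2$, subject to one more growth
condition imposed below. Let $s_{N_k}:=1/(k\sqrt{N_k})$ and $s_j:=0$ for all other
$j$, and put
\[
r_j:=\frac{s_j}{2+s_j},\qquad p_j:=(1-r_j)\frac{j+2}{2j+2},\qquad
q_j:=(1-r_j)\frac j{2j+2}.
\]
Then $\sum r_j<\infty$, $p_jq_{j+1}=\frac14(1-r_j)(1-r_{j+1})$ and
$\pi_j=(j+1)^2/(1-r_j)$. So \eqref{turan} applies, and $\eta=1$.

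For $0<\phi<\pi$ let $z_j:=(-1)^j(j+1)Q_j(-\cos\phi)$. The recurrence \eqref{rec}
becomes $z_{j+1}+z_{j-1}=(2\cos\phi+s_j(1+\cos\phi))z_j$, or, in terms of
$Z_j:=e^{i\phi}z_j-z_{j-1}$,
\[
Z_0=e^{i\phi},\qquad Z_{j+1}=e^{i\phi}(Z_j+\tau_j\im Z_j),\qquad
\tau_j:=s_j\cot(\phi/2)\le2s_j/\phi .
\]
Each step is a shear, trivial unless $j$ is some $N_k$, followed by a rotation.
The shear changes the modulus by a factor between $(1+\tau_j)^{-1}$ and
$1+\tau_j$. If $s_j=0$ then $|Z_j|^2=z_j^2-z_{j-1}z_{j+1}$, so \eqref{turan} reads
\[
\Psi'(-\cos\phi)=\frac{2\sin\phi}{\pi T^2(\phi)},\qquad
T(\phi):=\lim_{j\to\infty}|Z_j| .
\]
As $\phi\uparrow\pi$ we have $\sum\tau_j\to0$ and so $T(\phi)\to1$. Hence
$\Psi'(x)\sim\frac2\pi\sqrt{1-x^2}$ as $x\uparrow1$, and $\alpha=\frac12$.

If $\phi\ge1/N_k$, then $\tau_{N_l}\le2^{1-l}$ for $l>k$, so the shears beyond
$N_k$ together change the modulus by a factor between $1/e$ and $e$. If also
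$\phi\le1/N_{k-1}$, then the shears before $N_k$ do not decrease it. Indeed, in
the first quadrant a shear increases the modulus and decreases the argument, so
that $0<\arg Z_j\le(j+1)\phi<\pi/2$ for $j\le N_{k-1}$, by induction. Thus, for
$1/N_k\le\phi\le1/N_{k-1}$,
\[
\Psi'(-\cos\phi)\le e^2\phi\,(1+\tau_{N_k})^2\le e^2\big(\sqrt\phi+2/k\big)^2,
\]
which shows that $\Psi'(-1+)=0$.

To find the peaks, let $k\ge2$, $\tau:=\tau_{N_k}$ and
$Y:=Z_{N_k}+\tau\im Z_{N_k}$. Follow the argument through the recursion, starting
from $\arg Z_0=\phi$: a rotation adds $\phi$, and a shear preserves each interval
$[l\pi,(l+1)\pi]$. This makes $\arg Y$ a continuous function of $\phi$. It is less
than $\pi/2$ at $\phi=1/N_k$, as above, and at least $\pi$ at $\phi=2\pi/N_k$,
where $(N_k-N_{k-1})\phi\ge\pi$. So $Y$ is purely imaginary at some $\phi_k$ in
between, and there $|Z_{N_k}|=|Y-\tau\im Y|\ge\tau|Y|$. Now
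$|Z_{N_k}|=|Z_{N_{k-1}+1}|\le H_k$, with a bound $H_k$ that is independent of
$\phi$ and determined by $N_1,\dots,N_{k-1}$. We may therefore require
$N_k\ge(kH_k)^k$. Then $T(\phi_k)\le eH_k/\tau$, and $x_k:=-\cos\phi_k$ satisfies
\[
\Psi'(x_k)\ge\frac{2\sin\phi_k\cot^2(\phi_k/2)}{\pi e^2k^2N_kH_k^2}
\ge\frac{c}{(kH_k)^2}\ge cN_k^{-2/k}
\]
with an absolute constant $c>0$. Since $1+x_k\le2\pi^2N_k^{-2}$, we have
$(1+x_k)^{-b}\Psi'(x_k)\to\infty$ for every $b>0$. Hence $\beta=0$, $w(-1+)=0$
and $w(1-)=2\sqrt2/\pi$.

It remains to make $S_1$ finite. Apply \eqref{norm} with $2$ in place of $\eta$,
and mark the resulting aperiodic process by asterisks. Its measure is the image
of $\psi$ under $x\mapsto x/2$, so $\eta^*=\frac12$ and the properties of the
density carry over. The sequence $p_j^*q_{j+1}^*=\frac14p_jq_{j+1}$ has bounded
variation, and $S_2^*=2\sum(p_j\pi_j)^{-1}<\infty$. By \eqref{tel} the sequence
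$Q_j(2)$ increases, so $q_j^*\le q_j/2\le\frac14$, while $r_j^*=r_j/2$. It follows
that $p_j^*\ge\frac12$ and $\pi_{j+1}^*\ge2\pi_j^*$, and therefore
$S_1^*\le4\sum r_k^*<\infty$.
\end{proof}

The identity \eqref{id} holds for this process too, by Theorem~\ref{main}$(iii)$.
Only the inequality between the exponents fails.

\end{document}
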